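# Metrics whose mass minimizers are all sums of submanifolds: codimension two, conformal classes, and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Zhang constructed metrics in which every real homologically mass-minimizing cycle of codimension at least 3 is a linear combination of finitely many fixed smooth submanifolds. He asked whether codimension 2 can be included. We prove that it can, and we prescribe the stable norm balls in all these degrees to be arbitrary rational polytopes, up to scale. In codimension at least 3, we show that Zhang's conclusion holds on an open set of metrics meeting every conformal class. This stronger statement is false in codimension 2. In codimension 1 we determine exactly which closed oriented manifolds admit such a metric.

## 1. Introduction

Let $X$ be a connected smooth $n$-manifold without boundary, not necessarily compact. Homology is real, metrics are smooth, and currents have compact support. Unless stated otherwise, a *submanifold* is compact, connected, oriented, smoothly embedded, without boundary, and of dimension between $1$ and $n-1$. A *minimizer* is a normal cycle of least mass in its homology class. The infimum of the mass over a class is its *stable norm*.

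Say that a metric has **property $(Z_k)$** if there are submanifolds $M_1,\dots,M_b$, whose classes form a basis of $H_k(X)$, such that every real combination $\sum t_i[[M_i]]$ is the unique minimizer in its class.

### Previous results

Zhang ([13, Theorems 5.1 and 5.2], published in [14]) proved that an oriented $X$ with finite Betti numbers in the relevant degrees carries

- a metric with $(Z_k)$ for all $1\le k\le n-3$;
- in each conformal class, a metric with $(Z_k)$ for all $1\le k<n/2$.

He remarked that $k=n-2$ can be included when $n=4,5$, and that $k=n-1$ usually cannot. He left the range $1\le k\le n-2$ as an open question. I know of no later improvement of either range.

There are two related results. For $k=1$ and $X$ closed of dimension at least 3, Babenko and Balacheff [2] realized every symmetric polytope with rational vertex directions as a stable norm ball, in every conformal class; see also Jotz [7]. Liu [8] proved that orthogonal transverse self-intersections of area-minimizing integral cycles persist under perturbation of the metric, when dimension and codimension are at least 3. His result concerns one integral class at a time.

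### New results

**Theorem A.** *Let $X$ be oriented, with finite Betti numbers in the degrees considered.*

1. *Some metric on $X$ has $(Z_k)$ for all $1\le k\le n-2$.*
2. *The metrics that have $(Z_k)$ for all $1\le k\le n-3$ contain a Whitney-open set that meets every conformal class.*
3. *For $1\le k\le n-2$, let $\mathcal P_k\subset H_k(X)$ be a centrally symmetric convex polytope with nonempty interior and vertices in rational directions. There is one metric whose stable norm ball in each of these degrees is a dilate of $\mathcal P_k$. All its minimizers in these degrees are linear combinations of finitely many fixed submanifolds. For the range $k\le n-3$, the metric can be chosen in any conformal class.*

Part 1 answers Zhang's question. The ranges in parts 1 and 2 are both optimal.

**Theorem B.**

1. *For closed oriented $X$ the following are equivalent: (i) some metric has $(Z_{n-1})$; (ii) some metric has $(Z_k)$ for all $1\le k\le n-1$; (iii) $\pi_1(X)$ maps onto a free group of rank $b_1(X)$.*
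2. *For $n\ge15$, the torus $\mathbb T^n$ has an open, dense, conformally invariant set of metrics none of which has $(Z_{n-2})$.*

I do not claim that the bound 15 is optimal.

The existence statements follow from one general theorem, which needs no hypothesis on $X$. A *configuration* is a finite family $\mathcal M=(M_1,\dots,M_N)$ of submanifolds, of dimensions $k_i$ and codimensions $c_i$, in general position. This means that at each point the conormal spaces $\nu_i^*$ of the members through that point are linearly independent.

A metric $G$ is **governed by $\mathcal M$** if the following holds for each $k$ and each class $h$ in the span of $\{[M_i]:k_i=k\}$. The minimizers in $h$ are exactly the currents $\sum_{k_i=k}s_i[[M_i]]$ for which $(s_i)$ solves the problem

$$\text{minimize }\sum|s_i|\operatorname{vol}_G(M_i)\quad\text{subject to}\quad\sum s_i[M_i]=h.\tag{1}$$

**Theorem C.** *Let $\mathcal M$ be a configuration whose members of codimension 1 are pairwise disjoint, and let $\ell_1,\dots,\ell_N>0$.*

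1. *There is a metric $G$ governed by $\mathcal M$ with $\operatorname{vol}_G(M_i)=\lambda_{k_i}\ell_i$, where $\lambda_k>0$ depends only on the degree.*
2. *Suppose the members of codimension 2 are also pairwise disjoint. Then, after an ambient isotopy of $\mathcal M$, such a $G$ exists in any given conformal class. It can be chosen so that every metric in a Whitney $C^6$-neighbourhood of $G$ is governed by an ambient isotopic copy of $\mathcal M$.*

We use calibrations [5], and, following Zhang, we glue closed forms by cutting off their primitives. Making a metric small along chosen cycles goes back to Hedlund [6], and our tubes are a form of Thom–Mather control data. The new ingredients are a product weight whose exponents depend on the dimensions, a weighted primitive (Lemma 4), and an estimate of all gluing errors by one defect function. That estimate remains valid in codimension 2, where a continuum of planes is calibrated at each crossing.

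## 2. Tubes and adapted metrics

Fix a configuration. Put $Z=\bigcup M_i$ and $I(x)=\{i:x\in M_i\}$. Near $x\in Z$ there are *adapted coordinates* $(y,(z_i)_{i\in I(x)})$ with $z_i\in\mathbb R^{c_i}$ and $M_i=\{z_i=0\}$. Call $\mathcal M$ *orthogonal* for a metric if $\nu_i^*\perp\nu_j^*$ along $M_i\cap M_j$ for all $i\ne j$.

We repeatedly *glue* local objects as follows. Cover $Z$ by finitely many small open sets, each with a centre $x\in Z$ and with closure disjoint from $M_j$ for $j\notin I(x)$. Complete the cover of $X$ by an open set whose closure misses $Z$, and use a partition of unity. A thin enough neighbourhood of $M_j$ meets only sets centred on $M_j$. Hence convex conditions imposed locally for the indices in $I(x)$ hold, after gluing, on thin neighbourhoods of the $M_j$ and on their overlaps.

For example, gluing the Euclidean inner products on covectors in adapted charts gives a metric $g_*$ for which $\mathcal M$ is orthogonal.

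The first lemma is needed only for Theorem C(2).

**Lemma 1.** *Given a metric $g'$ and $\delta>0$, there are a diffeomorphism $F$ isotopic to the identity and a metric $g^0$ for which $\mathcal M$ is orthogonal, with $|F^*g'-g^0|_{g^0}\le\delta$.*

*Proof.* For a metric $h$, let $e_m(h)$ be the largest cosine of an angle between $\nu_i^*$ and $\nu_j^*$ along $M_i\cap M_j$, over $i\le m$ and $j\ne i$. Put $e_0=0$. We show by induction that $e_m(F^*g')$ can be made arbitrarily small while $F^*g'$ stays uniformly equivalent to $g_*$ on a fixed compact neighbourhood of $Z$.

Let $h$ be a metric obtained at stage $m-1$, and let $\nu$ be the $g_*$-normal bundle of $M_m$. Let $L:\nu\to TM_m$ be such that $(1+L)\nu$ is the $h$-normal bundle. Extend $L$ by zero on $TM_m$. Then $L^2=0$, and $L$ is bounded in terms of the equivalence constant.

Choose a vector field $Y$ that vanishes on $M_m$ and has derivative $L$ there. Let $r$ be the $g_*$-distance to $M_m$. Choose logarithmic cutoffs $\chi_q$ with values in $[0,1]$, equal to 1 near 0, supported in $[0,1/q]$, and with $|r\chi_q'(r)|\le1/q$. Let $F_q$ be the time-one map of $\chi_q(r)Y$.

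This field has size $O(1/q)$ and derivative $\chi_qL+o(1)$, where $L$ is evaluated at a nearby point of $M_m$. Therefore, uniformly on its support,

$$dF_q=1+tL+o(1)\quad\text{with }t=t(x)\in[0,1].$$

On $M_m$ we have $dF_q=1+L$ exactly. So the metrics $F_q^*h$ remain uniformly equivalent to $g_*$ for large $q$, and they make $\nu$ normal to $M_m$. Since $\nu_j^*$ annihilates $\nu$ for $j\ne m$, they make $\nu_j^*\perp\nu_m^*$.

It remains to consider $\xi\in\nu_i^*$ and $\zeta\in\nu_j^*$ with $i<m$ and $j\ne i,m$, at points of the support. Up to $o(1)$ we may compute at a point of $M_i\cap M_j\cap M_m$. Let $P$ be the $h$-orthogonal projection onto $\nu_m^*$. Then $\zeta\circ L=P\zeta$, because $\zeta\circ L\in\nu_m^*$ and $\zeta-\zeta\circ L$ annihilates $(1+L)\nu$. The same holds for $\xi$. The inner product of $\xi$ and $\zeta$ for $(1+tL)^*h$ is thus

$$h(\xi,\zeta)-(2t-t^2)\,h(P\xi,P\zeta).$$

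Its absolute value is at most $2e_{m-1}(h)|\xi|_h|\zeta|_h$. This completes the induction.

If $e_N(h)$ is small, each $x\in Z$ has an adapted chart in which $h(x)$ is nearly Euclidean. Glue the Euclidean inner products on covectors in these charts, using $h$ away from $Z$, to obtain $g^0$. ∎

**Lemma 2.** *Let $\mathcal M$ be orthogonal for $g^0$, and let $\delta>0$. There are a metric $g$ with $|g-g^0|_{g^0}\le\delta$ and tubular neighbourhoods $T_i$ of the $M_i$, identified with disc bundles of radius $r_0$ in Euclidean vector bundles, with the following properties. Write $\pi_i$ for the projection, $r_i$ for the fibre norm, $V_i=\ker d\pi_i$, and $\mu_i$ for the $g$-volume form of $M_i$.*

- **(T1)** *For $j\ne i$, each fibre of $\pi_i$ either misses $T_j$ or lies in a level set of $r_j$.*
- **(T2)** *$V_i\perp V_j$ on $T_i\cap T_j$ for $j\ne i$, and $V_i\perp TM_i$ along $M_i$.*
- **(T3)** *The closed simple form $\omega_i=\pi_i^*\mu_i$ has norm 1 throughout $T_i$.*
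- **(T4)** *Along $M_i$, the fibre metric differs from $g|_{V_i}$ by at most $\delta$.*

*These properties persist when $r_0$ is decreased.*

*Proof.* **Tubes.** Pull the $g^0$-normal bundle $\nu_i$ back to an ordinary tubular neighbourhood of $M_i$. Give it a metric connection, and let $z_i$ be its tautological section. Near $x\in Z$, the map $(\nabla z_j)_{j\in I(x)}:TX\to\bigoplus\nu_j$ is onto. By orthogonality, its right inverse of least norm restricts at $x$ to the inclusions $\nu_i\subset TX$. Gluing gives maps $A_i:\nu_i\to TX$ near $M_i$, as close as we like to the inclusions along $M_i$, with

$$\nabla z_i\circ A_i=1,\qquad \nabla z_j\circ A_i=0\quad(j\ne i)\ \text{ on overlaps}.$$

For small $v\in\nu_i|_{M_i}$, solve $\dot\gamma=A_i(v(t))$, $\nabla_{\dot\gamma}v(t)=0$, $v(0)=v$. The map $v\mapsto\gamma(1)$ has invertible derivative along the zero section, so it defines a tubular neighbourhood $T_i$. Its rays are the curves $\gamma$. We have $z_i(\gamma(t))=tv(t)$, so $r_i=|z_i|$. For $j\ne i$ the section $z_j$ is parallel along $\gamma$, which gives (T1).

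**Orthogonality.** By (T1), $V_j$ is tangent to $M_i$ along $M_i\cap T_j$ for $j\ne i$. In an adapted chart centred at $x$, let $H$ be the span of the $\partial_y$. The splitting $H\oplus\bigoplus_{I(x)}V_j$ is nearly $g^0$-orthogonal near $x$. Declare it orthogonal, keeping $g^0$ on each summand. Since $TM_i=H\oplus\bigoplus_{j\ne i}V_j$ along $M_i$, this local metric satisfies (T2). Gluing gives a metric $g^1$, close to $g^0$, that satisfies (T2) on thinner tubes.

**Normalization.** Let $P_j$ be the $g^1$-orthogonal projection onto $V_j$. Near a point $x\in M_i$ with $|I(x)|=m$, put

$$B_i=\frac{\mathrm{id}}{k_i}\ \ (m=1),\qquad B_i=\frac1{m-1}\sum_{j\in I(x)}\frac{P_j}{c_j}-\frac{P_i}{c_i}\ \ (m\ge2).$$

This symmetric endomorphism preserves each $V_j$ with $j\in I(x)$, and $\operatorname{tr}(B_i|V_j^\perp)=\delta_{ij}$. Glue to obtain such a field on a thinner $T_i$.

Let $\mu_i$ be the $g^1$-volume form of $M_i$, and put $f_i=\log|\pi_i^*\mu_i|_{g^1}$. By (T2), $f_i=0$ on $M_i$. For a cutoff $\chi$ equal to 1 near 0 and of very small support, set

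$$B=\sum_i\chi(r_i)f_iB_i,\qquad g=g^1(e^{2B}\cdot,\cdot).$$

Then $g$ is close to $g^1$, and each $V_j$ keeps its orthogonal complement. The volume form of $V_j^\perp$ is multiplied by $e^{\chi(r_j)f_j}$. So $\mu_j$ is unchanged, and $|\omega_j|_g=1$ near $M_j$. Shrink the tubes once more. Property (T4) holds because $A_i$ is close to the inclusion and $g$ is close to $g^0$. ∎

## 3. Weights and primitives

Assume in Sections 3–5 that the members of codimension 1 are pairwise disjoint. Fix the data of Lemma 2 with $\delta\le1/2$. Norms refer to $g$ unless indicated otherwise.

Choose a smooth function $u_i\ge0$ on $M_i$, not identically zero, supported away from the other members. Extend it to $X$ as $u_i\circ\pi_i$ times a cutoff in $r_i$. After decreasing $r_0\le1/2$, we may assume the following.

- $u_i=u_i\circ\pi_i$ on $T_i$, and $u_i=0$ on $T_j$ for $j\ne i$.
- Disjoint members have disjoint tubes, and all tube data extend to slightly larger tubes.
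- On $T_i$ we have $|d\pi_i|\le2$ and $|dz^l|\le2$, where $z^l$ are the fibre coordinates in any of a fixed finite family of orthonormal trivializations.

Let $\beta_i$ be the constant multiple of $u_i\mu_i$ with integral 1 over $M_i$. For a degree $k$, put

$$J=\{i:k_i=k\},\qquad J_\le=\{j:k_j\le k\},\qquad E=\operatorname{span}\{[M_i]:i\in J\}.$$

Distinct members indexed by $J_\le$ meet in dimension at most $k-2$, or not at all.

**Lemma 3.** *There are $r_1\in(0,r_0/2)$ and closed $k$-forms $\alpha_a$ on $X$, linear in $a\in E^*$, such that on $\{r_j\le r_1\}$*

$$\alpha_a=a([M_j])\,\pi_j^*\beta_j\ \ (j\in J),\qquad \alpha_a=0\ \ (j\in J_\le\setminus J).$$

*Proof.* The prescribed forms all vanish on overlaps of tubes, so they define a closed form near $Z'=\bigcup_{J_\le}M_j$. Add the members of $Z'$ one at a time and apply Mayer–Vietoris in Čech cohomology. The intersections have no cohomology in degree $k-1$, so $\check H^k(Z')\to\bigoplus_JH^k(M_i)$ is injective.

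Hence a closed form on $X$ with periods $a([M_i])$ differs from the prescribed form by an exact form on some neighbourhood of $Z'$. Cut off a primitive and subtract its differential. Do this for a basis of $E^*$. ∎

Use one $r_1$ for all degrees. Fix a cutoff $\chi$ with values in $[0,1]$, equal to 1 on $[0,r_1/2]$ and supported in $[0,r_1)$, and put $\chi_i=\chi(r_i)$. Choose a smooth $u_0\ge0$, vanishing on the tubes, such that each $e^{-u_0}|\alpha_a|$ is bounded. For compact $X$, take $u_0=0$.

Let $\rho_i\le1/2$ be a smooth nondecreasing function of $r_i$ that equals $r_i^2$ for $r_i\le r_0/2$ and is constant near $r_i=r_0$. Extend it to $X$ by that constant. For $0<\varepsilon<1/2$ and $\tau$ in a fixed cube $[0,\tau_*]^N$, define

$$p_j=(N+1)^{c_j},\qquad w_j=1+\frac{\rho_j}{\varepsilon^2},\qquad w=e^{u_0+\sum\tau_ju_j}\prod_jw_j^{p_j}.\tag{2}$$

The metric in Theorem C(1) will be $w^2g$. The parameters $\tau$ serve only to adjust the volumes. For $i\in J$, put

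$$W_i=\bigl(w/w_i^{p_i}\bigr)^k,\qquad \widehat W_i=\prod_{j\in J_\le\setminus\{i\}}w_j^{kp_j}.$$

By (T1), both functions are constant on the fibres of $\pi_i$.

**Constants.** Constants $K$ depend only on $n$ and $N$. Constants $C$, and the meaning of "$\varepsilon$ small", may depend on all the fixed data, including $\tau_*$. They do not depend on $\varepsilon$ or $\tau$.

We use the scaled norms

$$\|A\|_m=\sup|A|+\sum_{l=1}^m\varepsilon^l\sup|\nabla^lA|,$$

where derivatives are measured only on the tubes. Near $M_j$, (T2) and (T4) give $|\nabla\rho_j|\le Kr_j$ and $|\nabla^2\rho_j|\le K$. Higher derivatives of $\rho_j$ gain extra powers of $\varepsilon$ on scaling. Away from $M_j$, the derivatives of $\log w_j$ are bounded by $C$. So for small $\varepsilon$, on the tubes,

$$\varepsilon^l|\nabla^l\log w|+\varepsilon^l|\nabla^l\log W_i|\le K\qquad(1\le l\le6).\tag{3}$$

**Lemma 4.** *Let $i\in J$, and put $S_j=M_i\cap M_j$ for $j\in J_\le\setminus\{i\}$. There are finitely many smooth vector fields $Y_l$ on $M_i$, independent of $\varepsilon$ and tangent to every $S_j$, with the following property. Every smooth $k$-form $\Theta$ on $M_i$ with $|\Theta|\le\widehat W_i$ can be written as*

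$$\Theta=\Bigl(\int_{M_i}\Theta\Bigr)\beta_i+d\Bigl(\sum_ly_l\,\iota_{Y_l}\mu_i\Bigr),$$

*with smooth functions $y_l$ satisfying $|y_l|\le C\widehat W_i$.*

*Proof.* Take $j\in J_\le\setminus\{i\}$ with $S_j\neq\emptyset$. Let $m_t$ be fibre multiplication by $t\in[0,1]$ in $T_j$, and let $\mathcal E_j$ be the Euler vector field. By (T1), both preserve $M_i\cap T_j$ and every $r_l$ with $l\ne j$. On $M_i\cap T_j$, define a smooth function $y$ by

$$y\,\mu_i=\int_0^1m_t^*\Theta\,\frac{dt}t.$$

Since $m_0^*\Theta=0$, the homotopy formula gives $d(y\,\iota_{\mathcal E_j}\mu_i)=\Theta$. The Jacobian of $m_t$ is at most $Ct^{c_j}$, and $\widehat W_i\circ m_t\le\widehat W_i$. Hence $|y|\le C\widehat W_i$. Replace $\Theta$ by

$$\Theta-d(y\,\iota_{\chi_j\mathcal E_j}\mu_i)=(1-\chi_j)\Theta-r_j\chi'(r_j)\,y\,\mu_i.$$

The new form is bounded by $C\widehat W_i$ and vanishes on $\{r_j\le r_1/2\}$. If $\Theta$ vanished on $\{r_l\le r_1/2\}$, so does the new form. The field $\chi_j\mathcal E_j$ is tangent to every $S_l$.

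Treat each $j$ in turn, then subtract $(\int\Theta)\beta_i$. The remainder has integral zero and is bounded by $C\sup\widehat W_i$. It is supported in a fixed compact subset of $M_i\setminus\bigcup S_j$. This manifold is connected, because the $S_j$ have codimension at least 2.

The usual proof of the compactly supported Poincaré lemma (reduce to finitely many cubes, then integrate one variable at a time) gives a smooth primitive bounded by $C\sup\widehat W_i$. It is supported in another fixed compact subset of $M_i\setminus\bigcup S_j$, on which $\sup\widehat W_i\le C\widehat W_i$. Express this primitive using finitely many fixed vector fields supported away from the $S_j$. ∎

## 4. The calibrations

**Proposition 5.** *There is $\eta=\eta(n,N)>0$ such that, for small $\varepsilon$ and all $\tau\in[0,\tau_*]^N$, the metric $G=w^2\tilde g$ is governed by $\mathcal M$ in each of the following cases.*

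- **(a)** *$\tilde g=g$.*
- **(b)** *The members of codimension 2 are pairwise disjoint, $\|\tilde g-g\|_3\le\eta$, and every $M_i$ has zero mean curvature for $G$.*

*Proof.* Take $\eta$ small enough that the volume elements of $g$ and $\tilde g$, in every dimension, differ by at most a factor 2. Fix $k$ with $J\ne\emptyset$, and write $c=n-k$, $Z_k=\bigcup_JM_i$ and $v_i=\operatorname{vol}_G(M_i)$.

**Step 1: reduction.** We shall prove the following claim.

> If $a\in E^*$ and the numbers $t_i=a([M_i])/v_i$ lie in $[-1,1]$ for $i\in J$, there is a smooth closed form $\phi$, cohomologous to $\alpha_a$, whose $G$-comass is at most 1 everywhere and less than 1 off $Z_k$.

To see that this suffices, note that the value of (1) is a norm $\|h\|$ on $E$. Given $h$, choose $a$ of dual norm at most 1 with $a(h)=\|h\|$. Then $|t_i|\le1$. Every normal cycle $T$ in $h$ satisfies $\mathbf M(T)\ge T(\phi)=\|h\|$, and the solutions of (1) attain this bound.

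Equality forces $\operatorname{spt}T\subset Z_k$. Let $\Sigma$ be the union of the pairwise intersections of the $M_i$, $i\in J$. Each $M_i\setminus\Sigma$ is connected, so the constancy theorem [4, 4.1.31] gives $T=\sum s_i[[M_i]]$ off $\Sigma$. The difference is a normal $k$-current supported in an $\mathcal H^k$-null set, so it vanishes [4, 4.1.20]. Thus $(s_i)$ solves (1).

**Step 2: the form.** Let $i\in J$. Along $M_i$, let $\Omega_i$ be the $\tilde g$-unit $k$-covector on $X$ that is $\tilde g$-dual to the oriented tangent plane. Its restriction $\tilde\mu_i$ to $M_i$ is the $\tilde g$-volume form. In fibre coordinates, put

$$\gamma_{il}=(\iota_{\partial/\partial z^l}\Omega_i)|_{M_i},\qquad \gamma_i=\sum_lz^l\,\pi_i^*\gamma_{il},\qquad \Phi_i=\pi_i^*(W_i\tilde\mu_i)+d(W_i\gamma_i).$$

The form $\gamma_i$ does not depend on the trivialization, and $\Phi_i$ is closed on $T_i$. In case (a), $\gamma_i=0$ and $\Phi_i=W_i\omega_i$.

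Let $p=(N+1)^c$ be the common value of $p_i$ for $i\in J$, and let $q=\sum_{k_j>k}p_j$. By the choice of exponents,

$$q\le p-1,\qquad \widehat W_i\le W_i\le C\varepsilon^{-2kq}\,\widehat W_i\ \text{ on }T_i.\tag{4}$$

Lemma 4 therefore gives

$$W_i\tilde\mu_i=v_i\beta_i+d\psi_i,\qquad\psi_i=\sum_ly_l\,\iota_{Y_l}\mu_i,\qquad|y_l|\le C\varepsilon^{-2kq}\,\widehat W_i.$$

Set $\Psi_i=\pi_i^*\psi_i+W_i\gamma_i$, so that $d\Psi_i=\Phi_i-v_i\pi_i^*\beta_i$. Define

$$\phi=\alpha_a+\sum_Jt_i\,d(\chi_i\Psi_i)=\sum_Jt_i\chi_i\Phi_i+R_0+\sum_Jt_iR_i,\tag{5}$$

where

$$R_0=\alpha_a-\sum_J\chi_i\,a([M_i])\,\pi_i^*\beta_i,\qquad R_i=d\chi_i\wedge\Psi_i.$$

**Step 3: the defect.** Fix $x\in X$ and a $g$-unit simple $k$-vector $\xi$ at $x$. Let $I=\{i\in J:x\in T_i\}$. Let $\Pi$ be the orthogonal projection onto the $c$-plane $\xi^\perp$, and let $P_i$ be the orthogonal projection onto $V_i$. By (T2), $P_0=1-\sum_IP_i$ is also an orthogonal projection. Put

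$$\theta_j=\frac1c\operatorname{tr}(\Pi P_j)\quad(j\in I\cup\{0\}),\qquad D=\theta_0+\sum_{i\in I}\rho_i\theta_i.$$

The $\theta_j$ are nonnegative and sum to 1. Hence $D>0$ whenever $x\notin Z_k$.

For a local volume form $\mathrm{vol}$ of $g$ and any vectors $e,e_1,\dots,e_c$,

$$|\mathrm{vol}(e_1,\dots,e_c,\xi)|\le\prod_l|\Pi e_l|,\qquad|\Pi P_je|\le\sqrt{c\theta_j}\,|P_je|.\tag{6}$$

By (T3), $\omega_i$ is, up to sign, the contraction of $\mathrm{vol}$ with an orthonormal basis $(e_l)$ of $V_i$. Since $\sum|\Pi e_l|^2=c\theta_i$, the arithmetic–geometric mean inequality gives

$$|\omega_i(\xi)|\le\theta_i^{c/2}.\tag{7}$$

Suppose a $k$-covector $\sigma$ vanishes whenever two of its arguments lie in $V_i$. Then it is a combination of contractions of $\mathrm{vol}$ with $c$ orthonormal vectors, at least $c-1$ of which lie in $V_i$. So

$$|\sigma(\xi)|\le K|\sigma|\,\theta_i^{(c-1)/2}.\tag{8}$$

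Call the situation the *crossing case* if $c\ge3$, or if $c=2$ and we are in case (a). In all other cases the tubes $T_i$, $i\in J$, are disjoint.

**Step 4: the main terms.** We claim that on $\{r_i\le r_1\}$,

$$\frac{|\Phi_i(\xi)|}{|\xi|_G}\le\frac1{w_i}\ \text{ always},\qquad\frac{|\Phi_i(\xi)|}{|\xi|_G}\le\frac{\theta_i}{w_i}\ \text{ in the crossing case}.\tag{9}$$

We have $|\xi|_G=w_i^{kp}W_i|\xi|_{\tilde g}$ and $kp\ge2$. In case (a), (9) is therefore immediate from (7).

In case (b), put $s=r_i/\varepsilon$, so that $w_i=1+s^2$. Write $\Phi_i/W_i=\omega_i+\sigma$, where

$$\sigma=\pi_i^*(\tilde\mu_i-\mu_i)+\sum_ldz^l\wedge\pi_i^*\gamma_{il}+\sum_l\frac{z^l}\varepsilon\,\pi_i^*\bigl(\varepsilon\,d\gamma_{il}+\varepsilon\,d\log W_i\wedge\gamma_{il}\bigr).$$

The forms $\tilde\mu_i-\mu_i$ and $\gamma_{il}$ depend pointwise and smoothly on $\tilde g$, and vanish when $\tilde g=g$. So their norms $\|\cdot\|_3$ are at most $K\eta$. By (3), $|\sigma|\le K\eta(1+s)$ on $T_i$, and $\|\sigma\|_2\le K\eta$ on $\{s\le1\}$.

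On the bundle of oriented $k$-planes over $T_i$, define

$$\Gamma(x,\xi)=\frac{\Phi_i(\xi)}{W_i|\xi|_{\tilde g}},\qquad\Delta=\Gamma-\omega_i(\xi).$$

Estimate (8) applies to $\sigma$. Together with (7), it gives

$$|\Delta|\le K\eta(1+s)\,\theta_i^{(c-1)/2}.\tag{10}$$

Next we show that $\Gamma=1$ and $d\Gamma=0$ at the points $(x,T_xM_i)$, $x\in M_i$. Along $M_i$, the forms $\Phi_i/W_i$ and $\Omega_i$ agree on all $k$-vectors with at least $k-1$ tangent factors. So $\Gamma=1$ at these points, and its derivative in $\xi$ vanishes there. Thus $d\Gamma$ may be viewed as a field of covectors on $X$ along $M_i$.

Since $w_i=1+O(r_i^2)$, the submanifold $M_i$ is also minimal for $G_i=W_i^{2/k}\tilde g$. Let $M^t$ be a variation of $M_i$ with velocity $Y$. As $\Phi_i$ is closed, $\int_{M^t}\Gamma\,d\mathrm{vol}_{G_i}=\int_{M^t}\Phi_i$ is constant. Differentiating and using minimality gives $\int_{M_i}d\Gamma(Y)\,d\mathrm{vol}_{G_i}=0$. Since $Y$ is arbitrary, $d\Gamma=0$.

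The function $\omega_i(\xi)$ attains its maximum 1 at the same points. Hence $\Delta$ and $d\Delta$ vanish at $(x,\pm T_xM_i)$. Use the metric $\varepsilon^{-2}g$ on the base. Over $\{s\le1\}$, the second derivatives of $\Delta$ are at most $K\eta$. The Hilbert–Schmidt norm satisfies $|\Pi-P_i|^2=2c(1-\theta_i)$, so $(x,\xi)$ lies within distance $K(s+\sqrt{1-\theta_i})$ of one of these points. Taylor's theorem gives

$$|\Delta|\le K\eta\,(1-\theta_i+s^2).\tag{11}$$

For $s\ge1$, (11) follows from (10).

Now use $\sqrt{\theta_i}\le1-\frac12(1-\theta_i)$. For small $\eta$, (7) and (11) give $|\Gamma|\le1+s^2$. This proves the first part of (9).

If $c\ge3$, apply (11) when $\theta_i\ge1/2$ and (10) when $\theta_i<1/2$. In both cases $|\Delta|\le K\eta\,\theta_i(1-\theta_i+s^2)$. So for small $\eta$,

$$|\Gamma|\le\theta_i-\tfrac12\theta_i(1-\theta_i)+K\eta\,\theta_i(1-\theta_i+s^2)\le\theta_iw_i.$$

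This proves the second part.

**Step 5: the error terms.** Put $p_\le=\sum_{J_\le}p_j$. By Lemma 3, $R_0$ is supported where $\rho_j\ge r_1^2/4$ for all $j\in J_\le$. There $w^k\ge C^{-1}e^{u_0}\varepsilon^{-2kp_\le}$. On the other hand,

$$|a|\le C\max_Jv_i\le C\varepsilon^{-2k(p_\le-p+q)}.$$

On the support of $d\chi_i$ we have $w^k\ge C^{-1}\varepsilon^{-2kp}\,\widehat W_i$. By (4) it follows that

$$|R_0|\le C\varepsilon^2w^k,\qquad|R_i|\le C\varepsilon^2w^k,\qquad|y_l\circ\pi_i|\le C\varepsilon^2w^k\ \text{ on }\operatorname{spt}d\chi_i.\tag{12}$$

Suppose first that the tubes indexed by $J$ are disjoint. Then $\phi=t_i\Phi_i$ on $\{r_i\le r_1/2\}$, where its comass is at most $1/w_i$. Elsewhere its comass is $O(\varepsilon^2)$, by (9) and (12). This proves the claim of Step 1 in that case.

In the crossing case we improve (12) to

$$|R_0(\xi)|+\sum_J|R_i(\xi)|\le C\varepsilon^2w^kD.\tag{13}$$

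For $R_0$ this is clear, because $D\ge r_1^2/4$ on its support. On the support of $d\chi_i$ we have $\rho_i\ge r_1^2/4$, so $\theta_i\le CD$. The form $\Psi_i$ is annihilated by every vector in $V_i$, so (8) applies to $R_i$. This proves (13) when $c\ge3$.

Let $c=2$. Then $\gamma_i=0$, and

$$R_i=\sum_l(y_l\circ\pi_i)\,d\chi_i\wedge\iota_{\tilde Y_l}\omega_i,$$

where $\tilde Y_l$ is the lift of $Y_l$ orthogonal to $V_i$. Let $j\in I\setminus\{i\}$. By Lemma 4 and (T1), $\tilde Y_l$ is tangent to $M_j\cap T_i=\pi_i^{-1}(S_j)$. By (T2), $P_j\tilde Y_l$ vanishes there. Hence $|P_j\tilde Y_l|^2\le C\rho_j$ for all $j\in I$, and (6) gives

$$|\Pi\tilde Y_l|\le C\Bigl(\sqrt{\theta_0}+\sum_{j\in I}\sqrt{\rho_j\theta_j}\Bigr)\le C\sqrt D.$$

An orthonormal basis $e_1,e_2$ of $V_i$ also satisfies $|\Pi e_1|,|\Pi e_2|\le\sqrt{2\theta_i}\le C\sqrt D$. The form

$$d\chi_i\wedge\iota_{\tilde Y_l}\omega_i=\pm\,d\chi_i\wedge\iota_{\tilde Y_l}\iota_{e_1}\iota_{e_2}\mathrm{vol}$$

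is a bounded combination of contractions of $\mathrm{vol}$ with two of the vectors $\tilde Y_l,e_1,e_2$. By (6), its value on $\xi$ is at most $CD$ in absolute value. Together with (12), this proves (13).

Finally, $1/w_i\le1-\rho_i$, because $\varepsilon^2+\rho_i\le1$. Combining (5), (9) and (13), we obtain for small $\varepsilon$

$$\frac{|\phi(\xi)|}{|\xi|_G}\le\sum_I\theta_i(1-\rho_i)+C\varepsilon^2D=1-D+C\varepsilon^2D\le1-\frac D2.$$

Since $D>0$ off $Z_k$, the claim of Step 1 follows. ∎

## 5. Proofs of Theorems C and A

**Lemma 6.** *Suppose $\delta$ is small in terms of $n$ and $N$, and $\varepsilon$ is small. For each metric $g''$ with $\|g''-g\|_6<4\delta$, there is a diffeomorphism $F$ isotopic to the identity such that every $F(M_i)$ is minimal for $w^2g''$, and*

$$F^*(w^2g'')=w^2\tilde g,\qquad\|\tilde g-g\|_3\le K\delta.$$

*The volumes of the $F(M_i)$ depend continuously on $\tau$.*

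*Proof.* Fix $i$, and put $k=k_i$ and $f=\log W_i$. We look for a minimal graph of $\varepsilon s$, where $s$ is a section of the vector bundle containing $T_i$. Hölder norms and derivatives refer to $\varepsilon^{-2}g$ and a fixed metric connection.

About a point of $M_i$, take normal coordinates on $M_i$ and orthonormal fibre coordinates, and divide both by $\varepsilon$. Call them $(y,z)$. By (T2) and (T4), for small $\varepsilon$ the metric $\varepsilon^{-2}g''$ is $K\delta$-close in $C^6$ to the Euclidean metric on $\{|y|,|z|\le2\}$. Also $w^k=e^{f(y)}(1+|z|^2)^{kp_i}$ exactly.

If that metric were Euclidean, the volume integrand of the graph would be a constant times

$$e^f(1+|s|^2)^{kp_i}\sqrt{\det(1+\partial s^{\mathsf T}\partial s)}=e^f\bigl(1+kp_i|s|^2+\tfrac12|\partial s|^2+\cdots\bigr).$$

By (3), the actual Euler–Lagrange equation, divided by $e^f$, therefore has the form

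$$\mathcal Ls+\mathcal Q(s)=0,\qquad\mathcal L=\nabla^*\nabla-\nabla_{\nabla f}+2kp_i.$$

Here $\|\mathcal Q(0)\|_{C^{2,1/2}}\le K\delta$, and on the unit ball of $C^{4,1/2}$,

$$\|\mathcal Q(s)-\mathcal Q(s')\|_{C^{2,1/2}}\le K\bigl(\delta+\|s\|_{C^{4,1/2}}+\|s'\|_{C^{4,1/2}}\bigr)\|s-s'\|_{C^{4,1/2}}.$$

At a maximum of $|s|^2$ we have $\langle\mathcal Ls,s\rangle\ge2kp_i|s|^2$. Hence $\sup|s|\le\sup|\mathcal Ls|$. The operator $\mathcal L$ is elliptic and self-adjoint for the weight $e^f$, so it is invertible. Interior Schauder estimates in the charts above, with (3), bound $\mathcal L^{-1}:C^{2,1/2}\to C^{4,1/2}$ by $K$.

For small $\delta$, the contraction principle gives a solution with $\|s\|_{C^{4,1/2}}\le K\delta$. It is smooth by elliptic regularity, and it depends continuously on $\tau$. Call it $s_i$, and let $M_i'$ be the graph of $\varepsilon s_i$.

Fix a cutoff $\zeta$ equal to 1 near 0 and supported in $[0,1)$. Define $F_1$ on $T_1$ by

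$$F_1(v)=v+\varepsilon\,\zeta(|v|/\varepsilon)\,s_1(\pi_1v),$$

and as the identity elsewhere. This diffeomorphism takes $M_1$ to $M_1'$ and is $K\delta$-close to the identity in the scaled $C^4$ norm. By (T1), it preserves every other $M_j$.

Thus $F_1^{-1}(M_2')$ is a graph over $M_2$ of scaled $C^4$ size at most $K\delta$. Construct $F_2$ from this graph in the same way, and continue. Then $F=F_1\circ\dots\circ F_N$ takes each $M_i$ to $M_i'$. The bound on $\tilde g=(w\circ F/w)^2F^*g''$ follows from (3). ∎

**Proof of Theorem C.** For part 1, apply Lemma 2 to $g_*$. By Proposition 5(a), $G=w^2g$ is governed by $\mathcal M$ for small $\varepsilon$ and all $\tau$ in the cube.

For part 2, first fix $\delta=\delta(n,N)$ so that Lemma 6 applies with $K\delta\le\eta$. Let $g'$ lie in the given conformal class. By Lemmas 1 and 2, after pulling $g'$ back by a diffeomorphism isotopic to the identity, we may assume $|g'-g|\le3\delta$. Both metrics are now fixed, so $\|g'-g\|_6<4\delta$ for small $\varepsilon$.

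By Lemma 6 and Proposition 5(b), every metric $w^2g''$ with $\|g''-g\|_6<4\delta$ is governed by an isotopic copy of $\mathcal M$. These metrics form a Whitney $C^6$-neighbourhood of $G=w^2g'$.

It remains to adjust the volumes, in both parts. The exponent $d_i=2k_i\sum_{j\ne i}p_j$ depends only on $k_i$. As $\varepsilon\to0$, uniformly for bounded $\tau$,

$$\varepsilon^{d_i}\int_{M_i}W_i\mu_i\ \longrightarrow\ m_i(\tau_i):=\int_{M_i}e^{k_i\tau_iu_i}\prod_{j\ne i}\rho_j^{k_ip_j}\,\mu_i.$$

Moreover $m_i(t)\to\infty$ as $t\to\infty$. Before fixing $\varepsilon$, choose $\lambda$ with $\lambda\ell_i>3m_i(0)$ for all $i$, and then $\tau_*$ with $m_i(\tau_*)>3\lambda\ell_i$ for all $i$.

The $G$-volume $v_i(\tau)$ of the $i$-th governing submanifold is continuous in $\tau$ and within a factor 2 of $\int W_i\mu_i$. So for small $\varepsilon$, the function $\varepsilon^{d_i}v_i(\tau)-\lambda\ell_i$ is negative on the face $\tau_i=0$ and positive on the face $\tau_i=\tau_*$. By the Poincaré–Miranda theorem, these $N$ functions have a common zero. ∎

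**Proof of Theorem A.** By Thom [11], a positive multiple of each rational homology class of an oriented manifold is represented by a closed oriented embedded manifold, possibly disconnected. (For noncompact $X$, apply Thom's construction relative to the boundary of a compact domain carrying the class.) In codimension at least 2, the components can be joined by tubes. By transversality, finitely many such representatives can be perturbed to form a configuration.

If we choose a basis in each degree, problem (1) has exactly one feasible point. Theorem C then gives parts 1 and 2.

For part 3, choose one submanifold for each pair of opposite vertices $\pm x_i$ of $\mathcal P_k$, with $[M_i]=\ell_ix_i$ and $\ell_i>0$. By Theorem C, the stable norm ball in degree $k$ is the convex hull of the points $\pm[M_i]/\operatorname{vol}_G(M_i)$. This is $\lambda_k^{-1}\mathcal P_k$. ∎

## 6. Sharpness

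**Lemma 7.** *Let $M$ and $M'$ be distinct submanifolds from a basis witnessing $(Z_k)$. If $k=n-1$, they are disjoint. If $k=n-2$, their normal planes are orthogonal at every common point.*

*Proof.* Both submanifolds are minimal. If $M\cap M'$ had positive $\mathcal H^k$-measure, they would agree to infinite order at a density point. They would then coincide by unique continuation [1]. So both currents $[[M]]\pm[[M']]$ have density 2 at any common point.

Let $P$ and $P'$ be the tangent planes there. The tangent cones $[[P]]\pm[[P']]$ are area-minimizing and also have density 2 [10, §§34–35]. In particular, $P$ and $P'$ are distinct as unoriented planes.

Splitting off the factor $P\cap P'$ preserves the minimizing property. If $\dim(P\cap P')=k-1$, we obtain two crossing lines, which do not minimize. This settles the case $k=n-1$.

For $k=n-2$ we must therefore obtain two transverse 2-planes in $\mathbb R^4$. By Morgan [9], a minimizing sum of two oriented 2-planes consists of complex lines for some orthogonal complex structure on their span. The unit 2-vectors of two complex lines have nonnegative inner product, and it vanishes only when the lines are orthogonal. Applying this to both signs shows that the planes are orthogonal. ∎

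**Proof of Theorem B(1).** Consider the condition

(iv) $H_{n-1}(X)$ has a basis represented by pairwise disjoint hypersurfaces.

Lemma 7 gives (i)⇒(iv). Theorem C(1), with bases chosen as above in the other degrees, gives (iv)⇒(ii). The implication (ii)⇒(i) is trivial.

The equivalence of (iii) and (iv) is standard. Disjoint hypersurfaces with independent classes have connected complement. Their collars therefore define a map to a wedge of $b_1$ circles that is onto on $\pi_1$. Conversely, an epimorphism as in (iii) is induced by a map to such a wedge, and this map induces an isomorphism on $H^1$. Take the preimages of regular values, one in each circle. They are disjoint and span $H_{n-1}(X)$, so some of their components form a basis. ∎

The next lemma is an analogue of Dupin's theorem on triply orthogonal surfaces, and of the curvature obstruction to orthogonal coordinates in [3, 12]. We write $R_{abcd}=\langle R(e_a,e_b)e_c,e_d\rangle$. Group the indices $1,\dots,2r$ into the *blocks* $\{2i-1,2i\}$.

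**Lemma 8.** *Let $M_1,\dots,M_r$ have codimension 2 and pass through $x$. Suppose that their normal planes are orthogonal along all pairwise intersections. Let $e_{2i-1},e_{2i}$ be an orthonormal basis of the normal plane of $M_i$ at $x$, and put $S=\bigcap T_xM_i$. Then there are vectors $\kappa_{ab}=-\kappa_{ba}\in S$, for $a,b$ in different blocks, such that*

$$R_{abcd}=2\,\kappa_{ab}\cdot\kappa_{cd}+\kappa_{ac}\cdot\kappa_{bd}-\kappa_{ad}\cdot\kappa_{bc}\tag{14}$$

*whenever $a,b,c,d$ lie in four different blocks.*

*Proof.* Choose local defining functions $f_{2i-1},f_{2i}$ for $M_i$ with $\nabla f_a(x)=e_a$. At $x$, put $H_a=\nabla^2f_a$ and $H'_a(b,c,d)=(\nabla_{e_b}\nabla^2f_a)(e_c,e_d)$. Then $H_a'$ is symmetric in its last two arguments, and

$$H_a'(b,c,d)-H_a'(c,b,d)=R_{bcad}.\tag{15}$$

For $a,b$ in different blocks, $\langle\nabla f_a,\nabla f_b\rangle$ vanishes on the intersection $\Sigma_{ab}$ of the two corresponding submanifolds. Differentiating gives

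$$H_a(e_b,v)+H_b(e_a,v)=0\qquad(v\in T_x\Sigma_{ab}).$$

For indices in three different blocks, $H_a(e_b,e_c)$ is thus antisymmetric in $a,b$ and symmetric in $b,c$. Hence it vanishes. Let $\kappa_{ab}$ be the $S$-component of $H_ae_b$. The same identity gives $\kappa_{ab}=-\kappa_{ba}$. The other components of $H_ae_b$ lie in the blocks of $a$ and $b$.

Now take indices in four different blocks. By the vanishing just proved, the second fundamental form of $\Sigma_{ab}$ is zero on $(e_c,e_d)$. So the ambient Hessian of $\langle\nabla f_a,\nabla f_b\rangle$ vanishes on $(e_c,e_d)$. This is the equation

$$E(ab;cd):\qquad H_a'(c,d,b)+H_b'(c,d,a)+\kappa_{ac}\cdot\kappa_{bd}+\kappa_{ad}\cdot\kappa_{bc}=0.$$

Form the combination $E(ac;bd)+E(bd;ac)-E(ad;bc)-E(bc;ad)$. The terms in $H_a'$ and $H_b'$ cancel. By (15), those in $H_c'$ and $H_d'$ sum to $-2R_{abcd}$. The remaining terms sum to twice the right side of (14). ∎

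**Proof of Theorem B(2).** Put $r=\lfloor n/3\rfloor+1$. Then $r\ge6$ and $3r-3\le n\le3r-1$.

*Every basis of $H^2(\mathbb T^n)=\Lambda^2\mathbb R^n$ has $r$ distinct elements with nonzero product.* Suppose $m\le r-1$ distinct elements have product $\pi\ne0$. Choose a monomial occurring in $\pi$. Multiplication by $\pi$ is injective on the 2-forms in the $n-2m$ variables absent from that monomial. Its rank on $\Lambda^2$ is therefore at least

$$\binom{n-2m}2\ge\binom{r-1}2>m.$$

So some further basis element has nonzero product with $\pi$, and the claim follows by induction.

Suppose a metric on $\mathbb T^n$ has $(Z_{n-2})$. By Poincaré duality, $r$ distinct submanifolds of the witnessing basis have a common point. By Lemmas 7 and 8, the curvature at that point satisfies (14) for some orthonormal frame and some vectors $\kappa_{ab}\in\mathbb R^{n-2r}$.

Let $\mathcal B$ be the closure of the set of algebraic curvature tensors on $\mathbb R^n$ with this property. It is semialgebraic and $O(n)$-invariant. It is also invariant under positive scaling, and under adding Kulkarni–Nomizu products with the metric, since these have no components with four distinct orthonormal indices. So the condition that the curvature at a point lie in $\mathcal B$ is conformally invariant.

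Each set of four distinct indices carries two independent curvature components. For a fixed frame and fixed $\kappa$, (14) therefore imposes $32\binom r4$ independent affine conditions. The frame has $\binom n2$ parameters, and $\kappa$ has $4\binom r2(n-2r)$. Taking the closure does not change the dimension of a semialgebraic set. Hence

$$\begin{aligned}\operatorname{codim}\mathcal B-n&\ge32\binom r4-\binom{n+1}2-4\binom r2(n-2r)\\&\ge r\Bigl[\tfrac43(r-1)(r-2)(r-3)-\tfrac32(3r-1)-2(r-1)^2\Bigr]\\&\ge r\Bigl[2(r-1)(r-3)-\tfrac32(3r-1)\Bigr]>0,\end{aligned}$$

where the last line uses $r\ge6$.

The map sending the 2-jet of a metric to its curvature tensor, written in the Gram–Schmidt frame of the coordinate fields, is a submersion. The set $\mathcal B$ is a finite union of smooth strata of codimension greater than $n$. By jet transversality, the metrics whose curvature avoids $\mathcal B$ at every point are dense. They form an open set, because $\mathcal B$ is closed and $\mathbb T^n$ is compact. This set is conformally invariant, and none of its metrics has $(Z_{n-2})$. ∎

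The obstructions in this section do not use the uniqueness required in $(Z_k)$.

## References

1. N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, *J. Math. Pures Appl.* 36 (1957), 235–249.
2. I. Babenko and F. Balacheff, Sur la forme de la boule unité de la norme stable unidimensionnelle, *Manuscripta Math.* 119 (2006); arXiv:math/0502454.
3. D. DeTurck and D. Yang, Existence of elastic deformations with prescribed principal strains and triply orthogonal systems, *Duke Math. J.* 51 (1984), 243–260.
4. H. Federer, *Geometric Measure Theory*, Springer, 1969.
5. R. Harvey and H. B. Lawson, Calibrated geometries, *Acta Math.* 148 (1982), 47–157.
6. G. Hedlund, Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, *Ann. of Math.* 33 (1932), 719–739.
7. M. Jotz, Hedlund metrics and the stable norm, *Differential Geom. Appl.* 27 (2009); arXiv:0806.3499.
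8. Z. Liu, Area-minimizing submanifolds are not generically smooth, arXiv:2206.08315.
9. F. Morgan, On the singular structure of two-dimensional area minimizing surfaces in $\mathbb R^n$, *Math. Ann.* 261 (1982), 101–110.
10. L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.
11. R. Thom, Quelques propriétés globales des variétés différentiables, *Comment. Math. Helv.* 28 (1954), 17–86.
12. P. Gauduchon and A. Moroianu, Non-existence of orthogonal coordinates on the complex and quaternionic projective spaces, arXiv:1907.05882.
13. Y. Zhang, How to construct metrics to control distributions of homologically mass-minimizing currents, arXiv:1501.01836.
14. Y. Zhang, On extending calibration pairs, *Adv. Math.* 308 (2017); arXiv:1511.03953.
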